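\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3cm]{geometry}
\setenumerate{label={\rm (\alph{*})}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vj}{\mathbf j}
\newcommand{\vq}{\mathbf q}
\newcommand{\vn}{\mathbf n}
\newcommand{\vf}{\mathbf f}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bS}{\mathbb S}
\newcommand{\bI}{\mathbb I}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dy}{\,\mathrm dy}
\newcommand{\dS}{\,\mathrm dS}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}[section]
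\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Steady flows of a heat-conducting gas with large inflow and outflow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the steady Navier--Stokes--Fourier system in a bounded three-dimensional
domain, with prescribed boundary velocity and prescribed density at the inlet. The total
mass is then unknown, and large data results have so far relied on a hard sphere pressure
to bound it. We prove existence of weak solutions for data of any size for the gas law
$p=\vr^\gamma+\vr\vt$, $\gamma>3/2$. The viscosity grows linearly with the temperature,
and the heat flux through the boundary grows like $\vt^k$ with $1<k<\gamma$. For $k=1$
existence fails. The proof combines the boundary terms in the energy and entropy balances
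with pressure estimates at all scales near the outlet.
\end{abstract}

\subjclass[2020]{35Q30, 76N10, 35Q35}
\keywords{Compressible fluids, Navier--Stokes--Fourier system, steady solution,
inflow--outflow problem}
\maketitle

\section{Introduction}

Many steady gas flows, such as those in nozzles and wind tunnels, are maintained by feeding
gas through one part of the boundary and withdrawing it through another. The large data
theory of steady compressible flows, however, is concerned mostly with \emph{impermeable}
walls. In that setting weak solutions are known to exist for barotropic fluids
\cite{Li,PW} and for heat-conducting ones \cite{MP,NP}, see the survey \cite{MPZ}. The
total mass is prescribed in these works, and the estimates depend on it.

If the boundary is permeable, the total mass is one of the \emph{unknowns}. This causes no
harm on a bounded time interval, where weak solutions exist for general boundary data
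\cite{CJN,FN21}. In a steady state the equation of continuity only says that the outgoing
mass flux equals the incoming one, which gives no direct bound on the amount of gas inside.
Strong solutions have been found in perturbative regimes, see \cite{PP,PRS}. For large data
the closest result is due to Feireisl and Novotn\'y \cite{FN18}. They solve the barotropic
problem for a \emph{hard sphere} pressure, which is infinite at a finite density, so that
the mass is bounded by hypothesis. The same hypothesis underlies the results on bounded
trajectories and periodic motions in \cite{AF,BFN}, and a hard sphere law is also used in
the recent study \cite{GP} of steady heat-conducting flows. To our knowledge, the steady
inflow--outflow problem with arbitrary data has not been solved for any pressure that is
finite at all densities.

We solve this problem for a heat-conducting gas. In a bounded domain $Q\subset\R^3$ the
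density $\vr$, the absolute temperature $\vt$ and the velocity $\vu$ satisfy
\begin{subequations}\label{sys}
\begin{align}
\Div(\vr\vu)&=0,\\
\Div(\vr\vu\otimes\vu)+\nabla p(\vr,\vt)&=\Div\bS+\vr\vf,\\
\Div(\vr e(\vr,\vt)\vu)+\Div\vq&=\bS:\nabla\vu-p(\vr,\vt)\Div\vu .
\end{align}
\end{subequations}
The viscous stress and the heat flux obey the laws of Newton and Fourier,
\begin{equation}\label{laws}
\bS(\vt,\nabla\vu)=\mu(\vt)\Big(\nabla\vu+\nabla\vu^T-\frac23\Div\vu\,\bI\Big)
+\eta(\vt)\Div\vu\,\bI,\qquad \vq=-\kappa(\vt)\nabla\vt .
\end{equation}
As in \cite{MP,MPZ}, the pressure, the internal energy and the entropy are
\begin{equation}\label{eos}
p=\vr^\gamma+\vr\vt,\qquad e=\frac{\vr^{\gamma-1}}{\gamma-1}+c_v\vt,\qquad
s=c_v\log\vt-\log\vr .
\end{equation}
The boundary conditions are
\begin{equation}\label{bc}
\vu=\vu_B,\quad \vq\cdot\vn=q_w(\vt):=d(x,\vt)(\vt-\Theta_0)\quad\text{on }\partial Q,
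\qquad \vr=\vr_B\quad\text{where }\vu_B\cdot\vn<0,
\end{equation}
and $q_w$ grows like $\vt^k$. Theorem \ref{T1} gives a weak solution for all data if
$\gamma>3/2$ and $1<k<\gamma$, together with a bound valid for every weak solution.
Theorem \ref{T2} shows that existence can fail for $k=1$.

The starting point is an idea of Breit, Feireisl and Hofmanov\'a \cite{BFH}, who
constructed stationary solutions of the stochastically forced system in an impermeable
container. Having no initial data at their disposal, they control the temperature by a
superlinear heat loss through the wall, bound the dissipation through the entropy balance,
and close the estimate by means of the Bogovskii operator. Deterministic precursors are
\cite{FMNP,NP}. In our situation this argument yields information that does not involve the
mass. If $P$ is the size of the pressure, the energy balance bounds the wall temperature by
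$P^{1/k}$. The entropy balance then gives $\|\vu\|_{W^{1,2}}^2\lesssim P^{1-1/k}$. Since
$\|\vr\|_{L^\gamma}\lesssim P^{1/\gamma}$, the convective term is small compared with $P$
when $k<\gamma$. Hence a large pressure is almost constant.

For a prescribed mass this would finish the proof. Here we still have to exclude a large
constant. A very dense gas should leave through the outlet faster than it is supplied, but
it could avoid this by expanding in a thin layer just before it leaves. The global
estimates allow such a layer, of width $P^{1/k-1}$. The main new step, Proposition
\ref{P:mass}, rules it out. We propagate the pressure estimate from the size of the domain
down to the width of the layer at a well chosen point of the outlet, and we blow up there.
The limit is a compressible Stokes flow in a half-ball. Its local energy balance shows that
the gas cannot expand against the surrounding pressure.

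The construction uses an artificial viscosity ($\ep$-layer) and a damping term
($\alpha$-layer) in the equation of continuity, in the spirit of \cite{CJN,FN18}. The
approximate problem is solved in Section \ref{sec:vis}. In Section \ref{sec:lim} we let
$\ep\to0$, prove that the mass is bounded independently of $\alpha$, and let $\alpha\to0$.
Section \ref{sec:lin} treats the case $k=1$.

\section{Mathematical framework and the main results}

\subsection{Boundary data}
The domain $Q$ is bounded and smooth, and its boundary need not be connected. We suppose
\begin{equation}\label{H1}
\vu_B\in C^2(\overline Q;\R^3),\qquad \vr_B,\Theta_0\in C^1(\partial Q),\quad
\vr_B,\Theta_0>0,\qquad \vf\in L^\infty(Q;\R^3).
\end{equation}
We write $\beta=\vu_B\cdot\vn$ and $\beta^\pm=\max\{\pm\beta,0\}$, and we assume
\begin{equation}\label{H2}
\Gamma_{\rm in}=\{\beta<0\}\ne\emptyset,\qquad \Gamma_{\rm out}=\{\beta>0\}\neq\emptyset .
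\end{equation}
Mass is supplied at the rate $J=\int_{\partial Q}\vr_B\beta^-\dS>0$, so the second
condition in \eqref{H2} is necessary for a steady state.

\subsection{Constitutive assumptions}
In \eqref{eos} we take $c_v>0$ and $\gamma>3/2$. The functions $\mu,\eta,\kappa$ on
$[0,\infty)$ and $d$ on $\partial Q\times[0,\infty)$ are of class $C^1$. We suppose that
for some $c\geq1$, $m\geq2$ and $k\geq1$
\begin{gather}
\mu(\vt)\geq c^{-1}(1+\vt),\qquad \eta(\vt)\geq0,\qquad |\mu'(\vt)|+|\eta'(\vt)|\leq c,
\label{H3}\\
c^{-1}\leq\frac{\kappa(\vt)}{1+\vt^m}\leq c,\qquad
c^{-1}\leq\frac{d(x,\vt)}{(1+\vt)^{k-1}}\leq c. \label{H4}
\end{gather}
We put $\nu=\frac43\mu+\eta$ and denote the entropy production rate by
\[
\sigma=\frac1\vt\,\bS:\nabla\vu+\frac{\kappa(\vt)}{\vt^2}|\nabla\vt|^2 .
\]
All objects introduced so far are called \emph{the data}. Unless stated otherwise, constants
$C$ and those hidden in $\lesssim$ depend only on the data. The mean value over a set $A$
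is $\langle\,\cdot\,\rangle_A$, and $\|\cdot\|_a$ is the norm of $L^a(Q)$. We fix
$r\in(1,3/2)$ by
\begin{equation}\label{r}
\frac1r=\frac23+\frac1{2\gamma},\qquad\text{so that}\qquad \frac1\gamma+\frac13<\frac1r .
\end{equation}

\subsection{Weak solutions}
We use the entropy formulation of \cite{NP}, with the total energy inequality that is
customary for open systems \cite{FN21}. Let $\mathcal B$ be the set of all
$b\in C^1[0,\infty)$ such that $b(z)$ and $zb'(z)$ are bounded.

\begin{Definition}\label{D:weak}
A quadruple $(\vr,\vr_\Gamma,\vt,\vu)$ is a \emph{weak solution} to \eqref{sys}--\eqref{bc}
if the following holds.
\begin{enumerate}
\item We have $0\leq\vr\in L^\gamma(Q)$, $\vu-\vu_B\in W^{1,2}_0(Q;\R^3)$, $\vt>0$,
$\log\vt,\vt^{m/2}\in W^{1,2}(Q)$ and $\vt^k,\vt^{-1}\in L^1(\partial Q)$. The boundary
density $\vr_\Gamma\geq0$ equals $\vr_B$ on $\Gamma_{\rm in}$, and
$\vr_\Gamma e(\vr_\Gamma,\vt)\beta\in L^1(\partial Q)$.
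\item For $b(z)=z$ and for every $b\in\mathcal B$, and for all $\varphi\in C^1(\overline Q)$,
\[
\int_Q\big[b(\vr)\vu\cdot\nabla\varphi-(\vr b'(\vr)-b(\vr))\Div\vu\,\varphi\big]\dx
=\int_{\partial Q}b(\vr_\Gamma)\beta\varphi\dS .
\]
\item The momentum equation holds in the sense of distributions in $Q$.
\item For all $0\leq\varphi\in C^1(\overline Q)$,
\[
\int_Q\Big[\sigma\varphi+\Big(\vr s\vu+\frac\vq\vt\Big)\cdot\nabla\varphi\Big]\dx
\leq\int_{\partial Q}\Big[\vr_\Gamma s(\vr_\Gamma,\vt)\beta+\frac{q_w(\vt)}\vt\Big]\varphi\dS .
\]
\item The total energy satisfies
\[
\int_{\partial Q}\big[q_w(\vt)+\vr_\Gamma e(\vr_\Gamma,\vt)\beta\big]\dS
\leq\int_Q\big[(\bS-p\bI):\nabla\vu_B+\vr(\vf-\vu\cdot\nabla\vu_B)\cdot(\vu-\vu_B)\big]\dx .
\]
\end{enumerate}
\end{Definition}

The inequalities (d) and (e) point in opposite directions. For a smooth weak solution with
$\vr,\vt>0$, one tests (d) by $\vt$ and the momentum equation by $\vu-\vu_B$. Comparison
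with (e) then forces equality in both, and the solution is classical.

\begin{Theorem}\label{T1}
Assume \eqref{H1}--\eqref{H4} with
\begin{equation}\label{H5}
\gamma>\tfrac32,\qquad 1<k<\gamma .
\end{equation}
Then problem \eqref{sys}--\eqref{bc} has a weak solution. Moreover, there is a constant
$C$, depending only on the data, such that every weak solution satisfies
\begin{equation}\label{univ}
\int_Q\vr\dx+\|p(\vr,\vt)\|_{L^r(Q)}+\|\vu\|_{W^{1,2}(Q)}+\|\vt\|_{W^{1,2}(Q)}
+\|\log\vt\|_{W^{1,2}(Q)}\leq C .
\end{equation}
\end{Theorem}

No smallness is required. There is also no condition on the flux of $\vu_B$ through
$\partial Q$ or through its components. The range \eqref{H5} always contains the exponents
$k=5/4$ and $k=4/3$ of cooling by free convection, in particular for $\gamma=5/3$. The
quadratic growth used in \cite{BFH} is covered if $\gamma>2$. We do not know whether the
restriction $k<\gamma$ is needed, and our method does not treat the barotropic system. The
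restriction $k>1$ cannot be dropped.

\begin{Theorem}\label{T2}
Assume \eqref{H1}--\eqref{H4} with $k=1$ and $c_v\leq4$. Let $\vu_B=\lambda\vu_1$, where
$\vu_1|_{\partial Q}$ is not the trace of a conformal Killing field, and keep the other
data fixed. Then there is no weak solution if $\lambda$ is large enough.
\end{Theorem}

Hypothesis \eqref{H5} is in force throughout Sections \ref{sec:vis} and \ref{sec:lim}.

\section{The viscous approximation}\label{sec:vis}

\subsection{Approximate solutions}
Let $\ep,\alpha\in[0,1]$, and set $\vj=\vr\vu-\ep\nabla\vr$ and $H(z)=z^\gamma/(\gamma-1)$.
Let $\mathcal B_0$ be the set of all $b\in C^\infty[0,\infty)$ with
$b''\in C^\infty_c(0,\infty)$. Each of them is the sum of a linear function and an element
of $\mathcal B$. For $\ep>0$ we define a measure on $\overline Q$ by
\begin{equation}\label{mb}
\fm_b=\ep b''(\vr)|\nabla\vr|^2\dx+\big[b(\vr_B)-b(\vr)-b'(\vr)(\vr_B-\vr)\big]\beta^-\dS .
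\end{equation}
It is linear in $b$, and it is non-negative if $b$ is convex. For $\ep=0$ we put $\fm_b=0$.

An \emph{$(\ep,\alpha)$-solution} is a quadruple as in Definition \ref{D:weak}(a), with
$\vr,\sqrt\vr,\vr^{\gamma/2}\in W^{1,2}(Q)$ if $\ep>0$, which satisfies the following
relations.
\begin{itemize}
\item {\bf Equation of continuity.} For $\varphi\in C^1(\overline Q)$ and
$b\in\mathcal B_0$, and also for $b\in\mathcal B$ if $\ep=0$,
\begin{equation}\label{A1}
\begin{split}
\int_Q\big(b(\vr)\vu-\ep\nabla b(\vr)\big)\cdot\nabla\varphi\dx
&-\int_Q\big[(\vr b'(\vr)-b(\vr))\Div\vu+\alpha\vr b'(\vr)\big]\varphi\dx\\
&=\int_{\partial Q}b(\vr_\Gamma)\beta\varphi\dS+\int_{\overline Q}\varphi\,\mathrm d\fm_b .
\end{split}
\end{equation}
\item {\bf Momentum equation.} In the sense of distributions,
\begin{equation}\label{A2}
\Div(\vu\otimes\vj)+\alpha\vr\vu+\nabla p=\Div\bS+\vr\vf ,
\end{equation}
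where $\Div(\vu\otimes\vj)$ has the components $\Div(u_i\vj)$.
\item {\bf Entropy inequality.} For $0\leq\varphi\in C^1(\overline Q)$,
\begin{equation}\label{A3}
\begin{split}
\int_Q\big(\sigma+4\ep|\nabla\sqrt\vr|^2\big)\varphi\dx
&+\int_Q\Big(\vr s\vu+\frac\vq\vt-\ep(s-1)\nabla\vr\Big)\cdot\nabla\varphi\dx\\
&\leq\int_{\partial Q}\Big[\vr_\Gamma s(\vr_\Gamma,\vt)\beta+\frac{q_w(\vt)}\vt\Big]\varphi\dS
+\alpha\int_Q\vr s\varphi\dx .
\end{split}
\end{equation}
\item {\bf Total energy inequality.}
\begin{equation}\label{A4}
\begin{split}
\int_{\partial Q}\big[q_w(\vt)&+\vr_\Gamma e(\vr_\Gamma,\vt)\beta\big]\dS
+\alpha\int_Q\vr e\dx+\fm_H(\overline Q)\\
&\leq\mathcal W:=\int_Q\big[(\bS-p\bI):\nabla\vu_B
+(\vr\vf-\vj\cdot\nabla\vu_B)\cdot(\vu-\vu_B)\big]\dx .
\end{split}
\end{equation}
\end{itemize}
The $(0,0)$-solutions are exactly the weak solutions. With $M=\int_Q\vr\dx$, the choice
$b(z)=z$, $\varphi=1$ in \eqref{A1} gives
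\begin{equation}\label{massbal}
\int_{\Gamma_{\rm out}}\vr_\Gamma\beta\dS+\alpha M=J .
\end{equation}

\subsection{Estimates in terms of the total mass}
We measure the size of a solution by
\begin{equation}\label{P}
P=2+\int_Q(p+\alpha\vr e)\dx+\int_{\partial Q}\vt^k\dS
+\int_{\Gamma_{\rm out}}\vr_\Gamma e(\vr_\Gamma,\vt)\beta\dS+\fm_H(\overline Q),
\qquad D=P^{1-1/k}.
\end{equation}
By \eqref{H5} the number $\tau=\min\{\frac1k-\frac1\gamma,\frac{k-1}{2k}\}$ is positive,
and
\begin{equation}\label{tau}
P^{1/\gamma}D+PD^{-1/2}\leq 2P^{1-\tau}.
\end{equation}
The first lemma does not use the momentum equation.

\begin{Lemma}\label{L:basic}
Relations \eqref{A3}--\eqref{massbal} imply, uniformly in $\ep$ and $\alpha$,
\begin{gather}
\|\vu\|_{W^{1,2}}^2+\|\nabla\vt\|_2^2+\int_Q\sigma\dx+\int_{\partial Q}\frac{\mathrm dS}\vt
+\ep\|\nabla\sqrt\vr\|_2^2\lesssim D,\label{E1}\\
\|\bS\|_r+\|(\vr+|\vj|)(1+|\vu|)\|_r\lesssim P^{1-\tau},\label{E2}\\
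P\lesssim1+\int_Qp\dx,\qquad \int_Q\vr\vt\dx\lesssim MP^{1/k}+P^{1-\tau}.\label{E3}
\end{gather}
\end{Lemma}

\begin{proof}
Take $\varphi=1$ in \eqref{A3}. The measure
$\mathfrak n=\vr_\Gamma\beta^+\dS+\alpha\vr\dx$ has mass $J$, and
$\int\vt\,\mathrm d\mathfrak n\lesssim P$. By Jensen's inequality and $-z\log z\leq1$, the
outflow term and the $\alpha$-term together are at most $C\log P$. On $\Gamma_{\rm in}$ we
have $\vr_Bs(\vr_B,\vt)\beta\lesssim1+\log(1+1/\vt)$. Finally,
\[
\frac{q_w(\vt)}\vt\leq C(1+\vt)^{k-1}-\frac1{C\vt},\qquad
\int_{\partial Q}(1+\vt)^{k-1}\dS\lesssim D .
\]
This bounds the last three terms in \eqref{E1}. The first two follow from \eqref{H3},
$m\geq2$ and the inequality
\begin{equation}\label{korn}
2\|\nabla\vv\|_2^2\leq\|\nabla\vv+\nabla\vv^T-\tfrac23\Div\vv\,\bI\|_2^2,\qquad
\vv\in W^{1,2}_0(Q;\R^3).
\end{equation}

Next, $\langle\vt\rangle_{\partial Q}\lesssim P^{1/k}=P/D$ and
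$\|\vt-\langle\vt\rangle_{\partial Q}\|_6\lesssim D^{1/2}$. As
$\|\vr\|_\gamma\leq P^{1/\gamma}$, this gives the second estimate in \eqref{E3}. It also
gives $\|\bS\|_{3/2}\lesssim PD^{-1/2}+D$. Furthermore,
\begin{equation}\label{epsgrad}
\|\vr(1+|\vu|)^2\|_r\lesssim P^{1/\gamma}D,\qquad
\|\ep\nabla\vr\|_{\frac{2\gamma}{\gamma+1}}
\leq2\ep\|\sqrt\vr\|_{2\gamma}\|\nabla\sqrt\vr\|_2
\lesssim\big(\ep P^{1/\gamma}D\big)^{1/2},
\end{equation}
and \eqref{E2} follows from \eqref{r} and \eqref{tau}.

In \eqref{A4} we have $q_w(\vt)\geq C^{-1}\vt^k-C$. The inflow term is affine in $\vt$ and
can be absorbed because $k>1$. Hence
$P\lesssim1+\int_Qp\dx+|\mathcal W|\lesssim1+\int_Qp\dx+P^{1-\tau}$, which completes the
proof.
\end{proof}

We recall a consequence of the boundedness of the Bogovskii operator, see
\cite[Chapter III]{Ga}. If $G$ is a bounded Lipschitz domain, $1<a<\infty$ and
$\pi\in L^1(G)$, then
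\begin{equation}\label{bog}
\nabla\pi=\Div\mathbb A+\mathbf g\quad\text{implies}\quad
\|\pi-\langle\pi\rangle_G\|_{L^a(G)}
\leq C(G,a)\big(\|\mathbb A\|_{L^a(G)}+\|\mathbf g\|_{L^a(G)}\big).
\end{equation}
The constant is uniform over domains of bounded diameter that are star-shaped with respect
to a ball of fixed radius.

\begin{Proposition}\label{P:givenmass}
Every $(\ep,\alpha)$-solution satisfies, with $\overline p=\langle p\rangle_Q$,
\begin{equation}\label{E4}
\|p-\overline p\|_r\lesssim P^{1-\tau},\qquad P\lesssim1+M^\gamma+M^{k/(k-1)} .
\end{equation}
\end{Proposition}

\begin{proof}
The first estimate follows from \eqref{A2}, \eqref{E2} and \eqref{bog}. The set
$\{\vr\leq2M/|Q|\}$ has measure at least $|Q|/2$. Integrating over it, we find
$\overline p\lesssim M^\gamma+\int_Q\vr\vt\dx+\|p-\overline p\|_1$. By \eqref{E3},
$P\lesssim1+M^\gamma+MP^{1/k}+P^{1-\tau}$, and Young's inequality finishes the proof.
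\end{proof}

\subsection{Existence of approximate solutions}

\begin{Proposition}\label{P:approx}
For all $\ep,\alpha\in(0,1]$ there is an $(\ep,\alpha)$-solution.
\end{Proposition}

\begin{proof}
Let $X_N\subset C^\infty_c(Q;\R^3)$ be increasing finite-dimensional spaces whose union is
dense in $C^1_c(Q;\R^3)$ for the $C^1$-norm. We give them the scalar product of
$W^{1,2}_0$.

\emph{Step 1: the density.} For $\vv\in X_N$ and $\vu=\vu_B+\vv$ consider the linear
problem
\begin{equation}\label{G1}
\Div\vj+\alpha\vr=0\ \text{ in }Q,\qquad
\ep\nabla\vr\cdot\vn=(\vr_B-\vr)\beta^-\ \text{ on }\partial Q .
\end{equation}
The boundary condition means $\vj\cdot\vn=\vr_\Gamma\beta$, where $\vr_\Gamma=\vr_B$ on
$\Gamma_{\rm in}$ and $\vr_\Gamma=\vr$ elsewhere. Testing with approximations of
$1_{\{\vr<0\}}$ shows that every solution is non-negative. The same argument with
$\vr_B=0$ gives uniqueness. By the Fredholm alternative there is a solution. It lies in
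$W^{2,a}(Q)$ for all $a<\infty$ and depends continuously on $\vv$. Since $J>0$, the strong
maximum principle and Hopf's lemma give $\vr>0$ on $\overline Q$. Multiplying by
$b'(\vr)\varphi$, we obtain \eqref{A1} for every $b\in C^2(0,\infty)$.

\emph{Step 2: a fixed point.} Let $R,\Lambda>0$. Take $\vv\in X_N$ with $\|\vv\|\leq R$ and
$\theta\in C(\overline Q)$ with $0\leq\theta\leq\Lambda$, and solve
\begin{equation}\label{G2}
\begin{aligned}
c_v\vj\cdot\nabla\vt-\Div(\kappa(\theta)\nabla\vt)+A\vt
&=\bS(\theta,\nabla\vu):\nabla\vu+(A-\vr\Div\vu)\theta&&\text{in }Q,\\
-\kappa(\theta)\nabla\vt\cdot\vn&=d(x,\theta)(\vt-\Theta_0)&&\text{on }\partial Q .
\end{aligned}
\end{equation}
Here $A$ is independent of $\Lambda$, $\vv$, $\theta$, and so large that the bilinear form
is coercive and $A\geq\vr\Div\vu$. The unique solution $\vt$ is non-negative and bounded in
a H\"older space. Define $\mathbf F\in X_N$ by
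\[
(\mathbf F,\bphi)=\int_Q\big[(\vj\cdot\nabla\vu-\vr\vf)\cdot\bphi
+(\bS(\theta,\nabla\vu)-p(\vr,\theta)\bI):\nabla\bphi\big]\dx,\qquad\bphi\in X_N,
\]
and let $\Pi_R$ be the projection onto the ball of radius $R$ in $X_N$. By Schauder's
theorem the map $(\vv,\theta)\mapsto(\Pi_R(\vv-\mathbf F),\min\{\vt,\Lambda\})$ has a fixed
point. At this point
\begin{equation}\label{G3}
(\mathbf F,\vv)\leq0,\qquad\text{and}\qquad \mathbf F=0\ \text{ if }\|\vv\|<R .
\end{equation}

At the fixed point $\theta\leq\vt$, so
$-\Div(\kappa(\theta)\nabla\vt)\leq C'(1+\vt+|\nabla\vt|)$ with $C'$ independent of
$\Lambda$. For $1+\max\Theta_0\leq L\leq\Lambda$ we test with $y=(\vt-L)^+$ and get
\[
L^m\|\nabla y\|_2^2+L^{k-1}\|y\|^2_{L^2(\partial Q)}\lesssim C'\int_Q(L+y+|\nabla y|)y\dx .
\]
As $k>1$, a large $L$ independent of $\Lambda$ yields a bound for $y$ in $W^{1,2}(Q)$. De
Giorgi's iteration, which uses only the lower bound of $\kappa$, then bounds $\sup\vt$
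independently of $\Lambda$. For large $\Lambda$ we thus have $\theta=\vt$, that is,
\begin{equation}\label{G4}
c_v\vj\cdot\nabla\vt+\Div\vq=\bS:\nabla\vu-\vr\vt\Div\vu,\qquad \vq\cdot\vn=q_w(\vt).
\end{equation}
Elliptic regularity gives $\vt\in W^{2,a}(Q)$ for all $a<\infty$. The strong maximum
principle and $\Theta_0>0$ give $\vt>0$ on $\overline Q$.

\emph{Step 3: entropy and energy.} Multiply \eqref{G4} by $\varphi/\vt$ and eliminate
$\vr\Div\vu$ by \eqref{A1} with $b(z)=z\log z$. We discard two non-negative terms, namely
$\alpha\int_Q\vr\varphi\dx$ and the boundary part of $\fm_b$. The result is \eqref{A3}.
Since $\int_Q(\vj\cdot\nabla\vv)\cdot\vv\dx=\frac\alpha2\int_Q\vr|\vv|^2\dx\geq0$,
inequality \eqref{G3} gives
\[
\int_Q(\bS:\nabla\vu-p\Div\vu)\dx\leq\mathcal W .
\]
Combining this with the integral of \eqref{G4} and with \eqref{A1} for $b=H$, $\varphi=1$,
we obtain \eqref{A4}.

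Now $M\leq J/\alpha$ by \eqref{massbal}. Hence \eqref{E3} yields
$P\leq C\int_Q\vr^\gamma\dx+C(\alpha)$. For every $\xi>0$,
\[
\int_Q\vr^\gamma\dx\leq\xi\|\nabla\vr^{\gamma/2}\|_2^2+C(\xi)M^\gamma
\leq\frac{\xi\gamma}{4\ep}P+C(\xi)M^\gamma .
\]
Thus $P\leq C(\ep,\alpha)$, independently of $R$ and $N$. By \eqref{E1} we can choose $R$
so that $\|\vv\|<R$, and then $\mathbf F=0$.

\emph{Step 4: the limit $N\to\infty$.} The functions $\vu$, $\vt$, $\log\vt$, $\vt^{m/2}$,
$\sqrt\vr$ and $\vr^{\gamma/2}$ are bounded in $W^{1,2}(Q)$. In particular $\vr\vu$ is
bounded in $L^2(Q)$, and testing \eqref{G1} with $\vr$ bounds $\vr$ in $W^{1,2}(Q)$. Along
a subsequence all these functions converge weakly in $W^{1,2}(Q)$ and almost everywhere in
$Q$ and on $\partial Q$. This gives \eqref{A2} and the weak form of \eqref{G1}, from which
\eqref{A1} follows as in Step 1. In \eqref{A3} and \eqref{A4} we use weak lower
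semicontinuity for the terms quadratic in the gradients. We use Fatou's lemma for $q_w$,
for $d\,\Theta_0/\vt$, for the outflow of energy and for the boundary part of $\fm_H$. The
remaining terms are equi-integrable and at most linear in the gradients, so they converge.
\end{proof}

\section{Asymptotic limit}\label{sec:lim}

\subsection{The vanishing viscosity limit}
We need renormalisation up to the boundary. The following lemma combines the commutator
argument of DiPerna and Lions \cite{DL} with the inward shift used by Boyer \cite{Bo}. We
include the proof because a measure appears in the equation.

\begin{Lemma}\label{L:trace}
Let $\vu\in\vu_B+W^{1,2}_0(Q;\R^3)$, $0\le w\in L^\infty(Q)$,
$0\le w_\Gamma\in L^\infty(\partial Q)$, $g\in L^1(Q)$, and let $\fm$ be a finite measure
on $\overline Q$. Suppose that
\[
\int_Q(w\vu\cdot\nabla\varphi+g\varphi)\dx
=\int_{\partial Q}w_\Gamma\beta\varphi\dS+\int_{\overline Q}\varphi\,\mathrm d\fm
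\qquad\text{for all }\varphi\in C^1(\overline Q).
\]
Then, for $b\in\mathcal B$,
\begin{multline*}
\Big|\int_Q\big[b(w)\vu\cdot\nabla\varphi+\big(b'(w)g-(wb'(w)-b(w))\Div\vu\big)\varphi\big]\dx
-\int_{\partial Q}b(w_\Gamma)\beta\varphi\dS\Big|\\
\lesssim\|b'\|_\infty\|\varphi\|_\infty|\fm|(\overline Q).
\end{multline*}
\end{Lemma}

\begin{proof}
Extend $\vn$ smoothly to $\overline Q$ and put $\psi_h(x)=x-2h\vn(x)$. Let $\omega_h$ be a
standard mollifier, and set $v_h=(\omega_h*v)\circ\psi_h$ for a distribution $v$ in $Q$.
For small $h$ this is a smooth function on $\overline Q$. The commutator
\[
\Div(w_h\vu)-(\Div(w\vu))_h=w_h\Div\vu
+\int w(y)\nabla\omega_h(\psi_h(x)-y)\cdot\big(\nabla\psi_h(x)\vu(x)-\vu(y)\big)\dy
\]
is bounded in $L^1(Q)$ by $C\|w\|_2\|\vu\|_{W^{1,2}}$. It tends to zero for smooth $w$,
hence for all $w$. Therefore $\Div(w_h\vu)=g^h-(\fm|_Q)_h$ with $g^h\to g$ in $L^1(Q)$.

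Apply the Gauss formula to $|w_h-w_{h'}|\vu\varphi$, where $\varphi=\beta$ on $\partial Q$,
$|\varphi|\lesssim1$, and $\varphi$ is supported in a collar of $\partial Q$. Then
$\limsup_{h,h'\to0}\int_{\partial Q}|w_h-w_{h'}|\beta^2\dS$ is bounded by a multiple of the
variation of $\fm|_Q$ in the collar, which is arbitrarily small. Thus $w_h$ converges,
boundedly and in measure on $\{\beta\neq0\}$, to some $\tilde w$. The Gauss formula for
$w_h\vu\varphi$ shows that $(\tilde w-w_\Gamma)\beta\dS=\fm|_{\partial Q}$. The claim now
follows by letting $h\to0$ in the Gauss formula for $b(w_h)\vu\varphi$.
\end{proof}

We fix two families of truncations. Let $T$ be smooth and concave, with $T(z)=z$ on $[0,1]$
and $T=2$ on $[3,\infty)$. For $l\in\mathbb N$ put $T_l(z)=lT(z/l)$ and
$t_l(z)=T_l(z)-zT_l'(z)$. Then
\begin{equation}\label{trunc}
0\leq t_l\leq T_l1_{\{z>l\}},\qquad |t_l'|\lesssim1,\qquad |T_l''|\lesssim l^{1-\gamma}H''.
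\end{equation}
Let also $\chi_l\in C^\infty_c(0,\infty)$ be an increasing sequence with $0\le\chi_l\le1$
and $\chi_l=1$ on $[1/l,l]$.

\begin{Proposition}\label{P:comp}
Let $(\vr_n,\vr_{\Gamma,n},\vt_n,\vu_n)$ be $(\ep_n,\alpha_n)$-solutions of bounded total
mass, where $\ep_n\geq0$, $\ep_n\to0$ and $\alpha_n\to\alpha$. Then a subsequence converges
almost everywhere to a $(0,\alpha)$-solution.
\end{Proposition}

The proof follows the method of Lions \cite{Li} and Feireisl \cite{Fe}. In Step 2 the
variance of the density serves as an integrable majorant, as in Yu \cite{Yu}.

\begin{proof}
By Proposition \ref{P:givenmass}, $P_n$ is bounded. Hence $\vu_n,\vt_n,\log\vt_n$ and
$\vt_n^{m/2}$ converge weakly in $W^{1,2}(Q)$ and almost everywhere in $Q$ and on
$\partial Q$, along a subsequence. The pressures $p_n$ are bounded in $L^r(Q)$. By
\eqref{epsgrad}, $\vj_n$ is bounded and $\ep_n\nabla\vr_n\to0$ in
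$L^{2\gamma/(\gamma+1)}(Q)$, and this exponent exceeds $6/5$.

We describe the Young measure of $(\vr_n,\Div\vu_n)$ at a point $x$ by random variables
$(X,Y)$. We describe that of $\vr_{\Gamma,n}$, which is bounded in
$L^\gamma(|\beta|\dS)$, by $X_\Gamma$. The weak limits are $\vr=\E X$, $\Div\vu=\E Y$ and
$\vr_\Gamma=\E X_\Gamma$, and $\E Y^2\in L^1(Q)$.

\emph{Step 1: the effective viscous flux.} For bounded continuous $b$ let
\[
\Phi_n=\nabla\Delta^{-1}\big[1_Q(b(\vr_n)-\E b(X))\big].
\]
Then $\Phi_n\to0$ uniformly on $Q$ and weakly in $W^{1,a}(Q)$ for all $a<\infty$. Test
\eqref{A2} by $\zeta\Phi_n$ with $\zeta\in C_c^\infty(Q)$. The sequence
$\vj_n\cdot\nabla\Phi_n=\Div(\Phi_n\otimes\vj_n)+\alpha_n\vr_n\Phi_n$ tends to zero weakly
in $L^a(Q)$ for some $a>6/5$. Since $\vu_n$ converges strongly in $L^{a'}(Q)$, the
convective term vanishes in the limit. As $\nabla\Phi_n$ is symmetric,
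\[
\bS_n:\nabla\Phi_n=\nu(\vt_n)\Div\vu_n\Div\Phi_n
+2\mu(\vt_n)\Div\big(\Phi_n\cdot\nabla\vu_n-\Phi_n\Div\vu_n\big).
\]
The last divergence equals $\nabla\vu_n:\nabla\Phi_n-\Div\vu_n\Div\Phi_n$. It tends to zero
weakly in $L^{3/2}(Q)$, while $\mu(\vt_n)$ converges strongly in $L^3(Q)$. We conclude that
\begin{equation}\label{evf}
\Cov\big(b(X),p(X,\vt)\big)=\nu(\vt)\Cov\big(b(X),Y\big)\qquad\text{a.e. in }Q .
\end{equation}
Since $b$ is arbitrary, $p(X,\vt)-\nu(\vt)\E[Y|X]$ is deterministic, and so
$\Var p(X,\vt)\leq\nu(\vt)^2\E Y^2$. Using $|z-z'|^\gamma\leq|p(z,\vt)-p(z',\vt)|$ and
$2/(\gamma-1)<4$, we obtain
\begin{equation}\label{var}
\Var X\lesssim\big(\nu(\vt)^2\E Y^2\big)^{1/\gamma}
\leq\E Y^2+\nu(\vt)^{2/(\gamma-1)}\in L^1(Q).
\end{equation}

\emph{Step 2: the limit is renormalised.} For bounded $b\in\mathcal B_0$ we have
$|b''|\leq C(b)H''$, so the measures $\fm_b^n$ are bounded. The limit of \eqref{A1} is
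\begin{equation}\label{limren}
\begin{split}
\int_Q\E b(X)\,\vu\cdot\nabla\varphi\dx
&-\int_Q\E\big[(Xb'(X)-b(X))Y+\alpha Xb'(X)\big]\varphi\dx\\
&=\int_{\partial Q}\E b(X_\Gamma)\beta\varphi\dS
+\int_{\overline Q}\varphi\,\mathrm d\overline\fm_b .
\end{split}
\end{equation}
Here $\overline\fm_b\geq0$ for convex $b$, and
$|\overline\fm_{T_l}|(\overline Q)\le C l^{1-\gamma}\sup_nP_n$ by \eqref{trunc}. We apply
Lemma \ref{L:trace} with an arbitrary $b\in\mathcal B$ to
\[
w=w_l=\E T_l(X),\qquad w_\Gamma=\E T_l(X_\Gamma),\qquad
g=\E[t_l(X)Y]-\alpha\E[XT_l'(X)].
\]
As $l\to\infty$ we have $w_l\uparrow\vr$ and $\E T_l(X_\Gamma)\uparrow\vr_\Gamma$. Moreover,
\[
\big|b'(w_l)\E[t_l(X)Y]\big|\leq|b'(w_l)|\,\E t_l(X)\,|\Div\vu|
+\|b'\|_\infty\big(\Var t_l(X)\;\E Y^2\big)^{1/2}.
\]
Both terms tend to zero almost everywhere, because $\E X^2<\infty$ almost everywhere. They
have integrable majorants, because $\E t_l(X)\leq w_l$ and $\Var t_l(X)\lesssim\Var X$.
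Hence $(\vr,\vr_\Gamma,\vu)$ satisfies \eqref{A1} with $\ep=0$ for every $b\in\mathcal B$.
The case $b(z)=z$ follows directly from weak convergence.

\emph{Step 3: strong convergence.} Let $b_l\in\mathcal B_0$ be the bounded convex function
with $zb_l''=\chi_l$ and $b_l(0)=0$. Then $c_l(z):=zb_l'(z)-b_l(z)=\int_0^z\chi_l$. Take
$b=b_l$ and $\varphi=1$ in \eqref{limren} and in the equation obtained in Step 2, and
subtract. Using \eqref{evf}, $\overline\fm_{b_l}\geq0$ and $\E b_l(X)\geq b_l(\vr)$, we find
\begin{multline*}
\int_Q\frac{\Cov(c_l(X),p(X,\vt))}{\nu(\vt)}\dx
+\int_{\Gamma_{\rm out}}\big(\E b_l(X_\Gamma)-b_l(\vr_\Gamma)\big)\beta\dS\\
\leq\int_Q\big(c_l(\vr)-\E c_l(X)\big)(\Div\vu+\alpha)\dx .
\end{multline*}
We have $|c_l(\vr)-\E c_l(X)|\leq(\Var X)^{1/2}$ and $c_l(z)\uparrow z$. By \eqref{var} the
right-hand side tends to zero. Both integrands on the left are non-negative and
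non-decreasing in $l$, so they vanish for all $l$. Therefore $X=\vr$ and
$X_\Gamma=\vr_\Gamma$, and the densities converge almost everywhere in $Q$ and on
$\Gamma_{\rm out}$ along a subsequence.

We now pass to the limit in \eqref{A2}--\eqref{A4} as in Step 4 of Proposition
\ref{P:approx}. The terms $\vr_n|\vu_n|^2$ and $\vr_ns_n\vu_n$ are equi-integrable by
\eqref{r}, and $\vq_n/\vt_n$ is bounded in $L^{3/2}(Q)$. The entropy outflow converges
because $\log\vt_n$ is bounded in $L^4(\partial Q)$. Finally,
$\ep_n(s_n-1)\nabla\vr_n\to0$ in $L^1(Q)$ by \eqref{E1}, since $\sqrt{\vr_n}(s_n-1)$ is
bounded in $L^2(Q)$.
\end{proof}

\subsection{Control of the total mass}
So far the mass is only bounded by $J/\alpha$. We now remove the dependence on $\alpha$.

\begin{Proposition}\label{P:mass}
There is a constant $P_\infty$, depending only on the data, such that $P\leq P_\infty$ for
every $(0,\alpha)$-solution with $\alpha\in[0,1]$.
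\end{Proposition}

\begin{proof}
Suppose that $P\to\infty$ along a sequence of such solutions. We pass to subsequences
without mention and omit the index until Step 3. By \eqref{P} and \eqref{E3}, $D\to\infty$
and $\overline p$ is comparable to $P$. Fix $\beta_0>0$ such that
$\Gamma_0=\{\beta>\beta_0\}$ is non-empty. Fix also a small $\delta\in(0,1)$. \emph{All
constants below are independent of $\delta$.}

\emph{Step 1: a scale and a point of the outlet.} Let $g=|\nabla\vu|^2+|\nabla\vt|^2$, so
that $\int_Qg\dx\lesssim D$. The layers
\[
\big\{x\in Q:\ \delta^{1-i}/D<\dist(x,\partial Q)\leq\delta^{-i}/D\big\},
\qquad i=1,\dots,\lceil1/\delta\rceil,
\]
are disjoint. One of them, denoted by $\mathcal L$, satisfies
$\int_{\mathcal L}g\dx\lesssim\delta D$. We may assume that its index $i$ is the same along
the sequence, and we set
\[
K=\delta^{-i}\geq1/\delta,\qquad h=K/D\to0 .
\]
Let $\mathfrak a$ be a finite non-negative measure on $\overline Q$. By Vitali's covering
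lemma, the set of $x_0\in\partial Q$ with
$\sup_{R>0}R^{-2}\mathfrak a(B_R(x_0))>\Lambda\,\mathfrak a(\overline Q)$ has area at most
$C/\Lambda$. We apply this to $g\dx$, $1_{\mathcal L}g\dx$, $\vt\dS$ and
$\vr_\Gamma\beta^+\dS$, the last of which has mass at most $J$. We find $x_0\in\Gamma_0$
such that, with $Q_R=Q\cap B_R(x_0)$ and $\Sigma_R=\partial Q\cap B_R(x_0)$,
\begin{equation}\label{good}
\begin{aligned}
\int_{Q_R}g\dx&\lesssim R^2D,&\qquad
\int_{Q_R\cap\mathcal L}g\dx&\lesssim\delta R^2D,\\
\int_{\Sigma_R}\vt\dS&\lesssim R^2P/D,&\qquad
\int_{\Sigma_R}\vr_\Gamma\beta^+\dS&\lesssim R^2
\end{aligned}
\end{equation}
for all $R>0$.

\emph{Step 2: the pressure stays large down to the scale $h$.} There is $R_0=R_0(Q)$ such
that the Sobolev--Poincar\'e inequalities and \eqref{bog} hold with uniform constants on
the domains $R^{-1}(Q_R-x_0)$, $R\leq R_0$. Let $h\leq R\leq R_0$, so that $RD\geq1$. Since
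$\vu$ is bounded on $\Sigma_R$, \eqref{good} gives
\begin{equation}\label{loc}
\langle|\nabla\vu|^2\rangle_{Q_R}\lesssim\frac DR,\qquad
\big\langle|\vu|^6+|\vt-\langle\vt\rangle_{\Sigma_R}|^6\big\rangle_{Q_R}^{1/3}\lesssim RD .
\end{equation}
With $p_R=\langle p\rangle_{Q_R}$, H\"older's inequality yields
\begin{equation}\label{loc2}
\big\langle(\vr(1+|\vu|)^2)^r\big\rangle_{Q_R}^{1/r}\lesssim p_R^{1/\gamma}D,\qquad
\langle|\bS|^r\rangle_{Q_R}^{1/r}
\lesssim\Big(\frac PD+\sqrt{RD}\Big)\sqrt{\frac DR}=\frac P{\sqrt{RD}}+D .
\end{equation}
We apply \eqref{bog} to the momentum equation on $Q_R$ and obtain
\begin{equation}\label{iter}
|p_{R/2}-p_R|+\langle|p-p_R|^r\rangle_{Q_R}^{1/r}
\lesssim\big(1+p_R^{1/\gamma}\big)D+\frac P{\sqrt{RD}} .
\end{equation}
Consider the radii $R=h,2h,4h,\dots$ not exceeding $R_0$. There are at most $C\log P$ of
them. For the largest one, $|p_R-\overline p|\lesssim P^{1-\tau}$ by \eqref{E4}. Let $p^*$
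be the maximum of $p_R$ over these radii. Summing \eqref{iter}, we get for each of them
\[
|p_R-\overline p|\lesssim P^{1-\tau}+\big(1+(p^*)^{1/\gamma}\big)D\log P+PK^{-1/2}.
\]
By \eqref{tau} and Young's inequality, $p^*\lesssim P$. Inserting this bound and using
\eqref{iter} once more, we arrive at
\begin{equation}\label{flat}
\big\langle|p/\overline p-1|^r\big\rangle_{Q_h}^{1/r}\leq CK^{-1/2}+o(1).
\end{equation}

\emph{Step 3: blow-up.} Rotate the coordinates so that $\vn(x_0)=-\mathbf e_3$, and put
$x=x_0+hy$. From now on $\vr_n,\vt_n,\vu_n$ are functions of $y$, and their values are not
rescaled. Let $B$ be the unit ball, $B^+=B\cap\{y_3>0\}$ and $\Sigma=B\cap\{y_3=0\}$. The
rescaled domains $G_n$ are the parts of $B$ above graphs $\Sigma_n$, which converge to
$\Sigma$ in $C^1$.

By \eqref{good}, extensions of $\vu_n$ converge weakly in $W^{1,2}(B)$ to some $\vu$. Its
trace on $\Sigma$ is a constant vector $\mathbf b$ with $|\mathbf b|\lesssim1$ and
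$\beta_\infty:=-b_3\geq\beta_0$. Moreover,
\[
\int_{G_n}|\nabla\vu_n|^2\dy\lesssim K,\qquad
\int_{B^+\cap\{y_3>\delta\}}|\nabla\vu|^2\dy\lesssim\delta K .
\]
We integrate $\partial_3\vu$ along vertical segments, separately below and above
$y_3=\delta$, and obtain
\begin{equation}\label{small}
\|\vu\|_{W^{1,2}(B^+)}\lesssim\sqrt K,\qquad
\|\vu-\mathbf b\|_{L^2(B^+)}\lesssim\sqrt{\delta K}.
\end{equation}

Let $\theta_n$ be the mean of $\vt_n$ over $\Sigma_n$. Then $\theta_n\lesssim P_n/D_n$, and
$\vt_n-\theta_n$ is bounded in $L^6(G_n)$ by \eqref{loc}. Since $\mu,\eta$ are Lipschitz
and $D_n/\overline p_n\to0$, the functions $\mu(\vt_n)D_n/\overline p_n$ and
$\eta(\vt_n)D_n/\overline p_n$ converge in $L^6$ to constants
$\mu_\infty,\eta_\infty\in[0,C]$. Let $\bS_\infty$ be the stress with these viscosities,
and let $\nu_\infty=\frac43\mu_\infty+\eta_\infty$. Put $\pi_n=p_n/\overline p_n$. We divide
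the momentum equation by $\overline p_n$ and use \eqref{loc2} and \eqref{tau} to get
\begin{equation}\label{stokes}
\nabla\pi_n-K^{-1}\Div\bS_\infty(\nabla\vu_n)\to0\qquad\text{in }W^{-1,r}_{\rm loc}(B^+).
\end{equation}
By \eqref{flat}, $\pi_n$ has a weak limit $\pi$. Using \eqref{bog} with $a=2$, and
\eqref{flat} for the mean value, we find
\begin{equation}\label{pi}
\nabla\pi=K^{-1}\Div\bS_\infty(\nabla\vu),\qquad \|\pi-1\|_{L^2(B^+)}\lesssim K^{-1/2}.
\end{equation}
Taking the divergence of \eqref{stokes} shows that
$\pi_n-K^{-1}\nu_\infty\Div\vu_n$ is locally harmonic up to a term that tends to zero in
$L^r$. Hence
\begin{equation}\label{strongflux}
\pi_n-K^{-1}\nu_\infty\Div\vu_n\to\pi-K^{-1}\nu_\infty\Div\vu
\qquad\text{strongly in }L^r_{\rm loc}(B^+).
\end{equation}

Fix $0\leq\varphi\in C_c^\infty(B)$ with $\int_\Sigma\varphi\dS=1$. For $b\in\mathcal B$ the
equation of continuity becomes
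\begin{equation}\label{resc}
\begin{split}
\int_{G_n}\Big[b(\vr_n)\vu_n\cdot\nabla\varphi
-\big((\vr_nb'(\vr_n)-b(\vr_n))\Div\vu_n&+\alpha_nh_n\vr_nb'(\vr_n)\big)\varphi\Big]\dy\\
&=\int_{\Sigma_n}b(\vr_{\Gamma,n})\beta\varphi\dS .
\end{split}
\end{equation}
Here $\beta\to\beta_\infty$ uniformly on $\Sigma_n$, and
$\int_{\Sigma_n}\vr_{\Gamma,n}\dS\lesssim1$ by \eqref{good}.

\emph{Step 4: bounded temperature.} Suppose that $\theta_n$ is bounded. Then
$\mu_\infty=\eta_\infty=0$. By \eqref{pi} and \eqref{strongflux}, $\pi_n$ converges in
measure to a constant, which is positive if $\delta$ is small. As $\vt_n$ is bounded in
$L^6$, it follows that $\vr_n\to\infty$ in measure. For $b(z)=1/(1+z)$ the left-hand side
of \eqref{resc} therefore tends to zero. By Jensen's inequality the right-hand side stays
bounded away from zero, which is a contradiction.

\emph{Step 5: unbounded temperature.} We may now suppose $\theta_n\to\infty$, so that
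$\vt_n/\theta_n\to1$ in $L^6$. Define $\overline\vr_n$ by
$p(\overline\vr_n,\theta_n)=\overline p_n$. Since $\theta_n/\overline p_n\to0$, we have
$\overline\vr_n\to\infty$. With $z_n=\vr_n/\overline\vr_n$,
\[
\pi_n=a_nz_n^\gamma+(1-a_n)z_n\frac{\vt_n}{\theta_n},\qquad
a_n=\frac{\overline\vr_n^{\,\gamma}}{\overline p_n}\to a\in[0,1].
\]
In particular $z_n$ is bounded in measure. Let $(Z,Y)$ describe the Young measure of
$(z_n,\Div\vu_n)$, and set $F(z)=az^\gamma+(1-a)z$. By \eqref{strongflux} and \eqref{pi},
\begin{equation}\label{young}
\begin{gathered}
F(Z)-\pi=K^{-1}\nu_\infty(Y-\Div\vu)\quad\text{almost surely},\\
\int_{B^+}\E Y^2\dy\lesssim K,\qquad \int_{B^+}\E|F(Z)-1|^2\dy\lesssim K^{-1}.
\end{gathered}
\end{equation}
We use $b(\,\cdot\,/\overline\vr_n)$ in \eqref{resc}. Because
$\vr_{\Gamma,n}/\overline\vr_n\to0$ in $L^1(\Sigma_n)$, the limit is
\begin{equation}\label{limit}
\int_{B^+}\Big(\E b(Z)\,\vu\cdot\nabla\varphi-\E\big[(Zb'(Z)-b(Z))Y\big]\varphi\Big)\dy
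=b(0)\beta_\infty,\qquad b\in\mathcal B .
\end{equation}
Since $Z\leq1+F(Z)$, we can take $b=T_l$ and let $l\to\infty$ by \eqref{young}. Thus
\eqref{limit} holds for $b(z)=z$, and so for all $b\in\mathcal B_0$. We choose
\[
b(z)=E_l(z)=z\int_1^z\frac{f_l(\xi)}{\xi^2}\,\mathrm d\xi,\qquad
f_l(z)=\int_1^z\chi_lF'\,\mathrm d\xi .
\]
Then $E_l\in\mathcal B_0$ and $zE_l'-E_l=f_l$. Also $|f_l|\leq|F-1|$, $f_l\to F-1$, and
$E_l(0)=-f_l(0)\to1$. Furthermore, $0\leq E_l(z)\leq|F(z)-1|\,|z-1|$, and
$E_l(z)\leq F(z)\log z$ for $z\geq1$. As $|z-1|\leq|F(z)-1|$, these bounds give
$E_l\lesssim|F-1|^{3/2}$. Letting $l\to\infty$ and using \eqref{small} and \eqref{young},
we obtain
\begin{equation}\label{last1}
\beta_\infty+\int_{B^+}\E\big[(F(Z)-1)Y\big]\varphi\dy
\lesssim\Big(\int_{B^+}\E|F(Z)-1|^2\dy\Big)^{3/4}\|\vu\|_{L^4(B^+)}\lesssim K^{-1/4}.
\end{equation}
By the first line of \eqref{young},
\[
\E\big[(F(Z)-1)Y\big]=(\pi-1)\Div\vu+K^{-1}\nu_\infty\Var Y\geq(\pi-1)\Div\vu .
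\]
Finally, $\pi\in L^2(B^+)$, so we may test the equation in \eqref{pi} with
$\varphi(\vu-\mathbf b)\in W^{1,2}_0(B^+;\R^3)$. Since
$\bS_\infty(\nabla\vu):\nabla\vu\geq0$, estimates \eqref{small} and \eqref{pi} give
\begin{equation}\label{last2}
\int_{B^+}(\pi-1)\Div\vu\,\varphi\dy
\geq\int_{B^+}\big(K^{-1}\bS_\infty(\nabla\vu)-(\pi-1)\bI\big):
\big((\vu-\mathbf b)\otimes\nabla\varphi\big)\dy\geq-C\sqrt\delta .
\end{equation}
From \eqref{last1} and \eqref{last2} we conclude
$\beta_0\leq C(K^{-1/4}+\sqrt\delta)\leq C\delta^{1/4}$. This is false if $\delta$ was
chosen small enough.
\end{proof}

\subsection{The vanishing damping limit}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $\alpha\in(0,1]$. The solutions from Proposition \ref{P:approx} have mass at most
$J/\alpha$. Letting $\ep\to0$ in Proposition \ref{P:comp}, we obtain a
$(0,\alpha)$-solution. By Proposition \ref{P:mass} its mass is at most
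$CP_\infty^{1/\gamma}$. We apply Proposition \ref{P:comp} a second time, with $\ep_n=0$ and
$\alpha_n\to0$, and obtain a weak solution.

Every weak solution satisfies $P\leq P_\infty$ by Proposition \ref{P:mass} with $\alpha=0$.
Estimate \eqref{univ} then follows from \eqref{P}, \eqref{E1} and \eqref{E4}.
\end{proof}

\section{Non-existence for linear cooling}\label{sec:lin}

\begin{proof}[Proof of Theorem \ref{T2}]
In this proof the constants are independent of $\lambda\geq1$. Given a weak solution, set
\[
\mathcal D=2+\int_Q\sigma\dx+\int_{\partial Q}\frac{\mathrm dS}{\vt},\qquad
\theta=1+\langle\vt\rangle_{\partial Q}.
\]
By \eqref{korn}, the minimum of $\|\nabla\vv+\nabla\vv^T-\frac23\Div\vv\,\bI\|_2$ over
$\vv\in\vu_1+W^{1,2}_0(Q;\R^3)$ is attained. It is positive by the assumption on $\vu_1$.
Hence \eqref{H3} gives $\mathcal D\gtrsim\lambda^2$. The trace theorem gives
$\|\vt-\theta\|_{L^4(\partial Q)}\lesssim\mathcal D^{1/2}$.

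Take $\varphi=1$ in the entropy inequality. Since $d$ is bounded above and below and
$\int_{\partial Q}\vr_\Gamma\beta\dS=0$, we get
\[
\mathcal D\leq C+C\int_{\partial Q}\vr_\Gamma
\Big(c_v\log\frac\vt\theta-\log\vr_\Gamma\Big)\beta\dS .
\]
On $\Gamma_{\rm out}$ we use $z\log(y/z)\leq z\log\Lambda+y/\Lambda$ with
$y=(\vt/\theta)^{c_v}$ and $\Lambda=\mathcal D^2$. As $c_v\leq4$, we have
$\int_{\partial Q}y\dS\lesssim\mathcal D^2$. Since also $J\lesssim\lambda$, the outlet
contributes at most $C\lambda\log\mathcal D$. On $\Gamma_{\rm in}$ we use
$\theta/\vt\leq(1+|\vt-\theta|)(1+1/\vt)$ and Jensen's inequality, which give the same
bound. Therefore
\[
\mathcal D\lesssim\lambda\log\mathcal D\lesssim\mathcal D^{1/2}\log\mathcal D .
\]
Thus $\mathcal D$ is bounded, and so is $\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} A. Abbatiello \& E. Feireisl: \emph{On the motion of a compressible viscous
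fluid driven by time periodic inflow/outflow boundary conditions.} Preprint 4-2021,
Institute of Mathematics of the Czech Academy of Sciences. (2021)

\bibitem{Bo} F. Boyer: \emph{Trace theorems and spatial continuity properties for the
solutions of the transport equation.} Differential Integral Equations 18, 891--934. (2005)

\bibitem{BFH} D. Breit, E. Feireisl \& M. Hofmanov\'a: \emph{Stationary solutions in
thermodynamics of stochastically forced fluids.} Math. Ann. 384, 1127--1155. (2022)

\bibitem{BFN} J. B\v rezina, E. Feireisl \& A. Novotn\'y: \emph{Globally bounded
trajectories for the barotropic Navier--Stokes system with general boundary conditions.}
Comm. Partial Differential Equations 45, 1820--1832. (2020)

\bibitem{CJN} T. Chang, B. J. Jin \& A. Novotn\'y: \emph{Compressible Navier--Stokes system
with general inflow-outflow boundary data.} SIAM J. Math. Anal. 51, 1238--1278. (2019)

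\bibitem{DL} R. J. DiPerna \& P.-L. Lions: \emph{Ordinary differential equations, transport
theory and Sobolev spaces.} Invent. Math. 98, 511--547. (1989)

\bibitem{Fe} E. Feireisl: \emph{On compactness of solutions to the compressible isentropic
Navier--Stokes equations when the density is not square integrable.} Comment. Math. Univ.
Carolin. 42, 83--98. (2001)

\bibitem{FMNP} E. Feireisl, P. B. Mucha, A. Novotn\'y \& M. Pokorn\'y: \emph{Time-periodic
solutions to the full Navier--Stokes--Fourier system.} Arch. Ration. Mech. Anal. 204,
745--786. (2012)

\bibitem{FN18} E. Feireisl \& A. Novotn\'y: \emph{Stationary solutions to the compressible
Navier--Stokes system with general boundary conditions.} Ann. Inst. H. Poincar\'e C Anal.
Non Lin\'eaire 35, 1457--1475. (2018)

\bibitem{FN21} E. Feireisl \& A. Novotn\'y: \emph{Navier--Stokes--Fourier system with
general boundary conditions.} Comm. Math. Phys. 386, 975--1010. (2021)

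\bibitem{Ga} G. P. Galdi: \emph{An introduction to the mathematical theory of the
Navier--Stokes equations. Steady-state problems.} Second edition, Springer, New York. (2011)

\bibitem{GP} Z. Guo \& M. Pokorn\'y: \emph{Steady compressible Navier--Stokes--Fourier
system with general temperature dependent viscosities and hard sphere pressure law.}
arXiv:2606.04809. (2026)

\bibitem{Li} P.-L. Lions: \emph{Mathematical topics in fluid mechanics. Vol. 2.
Compressible models.} Oxford University Press, New York. (1998)

\bibitem{MP} P. B. Mucha \& M. Pokorn\'y: \emph{On the steady compressible
Navier--Stokes--Fourier system.} Comm. Math. Phys. 288, 349--377. (2009)

\bibitem{MPZ} P. B. Mucha, M. Pokorn\'y \& E. Zatorska: \emph{Existence of stationary weak
solutions for the heat conducting flows.} arXiv:1511.06521. (2015)

\bibitem{NP} A. Novotn\'y \& M. Pokorn\'y: \emph{Steady compressible
Navier--Stokes--Fourier system for monoatomic gas and its generalizations.} J. Differential
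Equations 251, 270--315. (2011)

\bibitem{PP} T. Piasecki \& M. Pokorn\'y: \emph{Strong solutions to the
Navier--Stokes--Fourier system with slip-inflow boundary conditions.} Z. Angew. Math. Mech.
94, 1035--1057. (2014)

\bibitem{PRS} P. I. Plotnikov, E. V. Ruban \& J. Soko\l owski: \emph{Inhomogeneous boundary
value problems for compressible Navier--Stokes equations: well-posedness and sensitivity
analysis.} SIAM J. Math. Anal. 40, 1152--1200. (2008)

\bibitem{PW} P. I. Plotnikov \& W. Weigant: \emph{Steady 3D viscous compressible flows with
adiabatic exponent $\gamma\in(1,\infty)$.} J. Math. Pures Appl. 104, 58--82. (2015)

\bibitem{Yu} C. Yu: \emph{Endpoint compactness and finite-energy weak solutions for the 2D
isothermal compressible Navier--Stokes.} arXiv:2610.12387. (2026)

\end{thebibliography}
\end{document}
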